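\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\setenumerate[1]{label={(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\D}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\p}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Essential Normality via the Poisson Kernel]{Essential Normality of Composition Operators via the Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Katz's characterization of the essentially normal composition operators on $H^2$ with symbols in the Kriete--Moorhouse class $\Sc$. Sufficiency comes from a change of variable in a positive integral kernel, and necessity from testing on reproducing kernels. No boundary interpolation, adjoint formula, or theorem on linear combinations of composition operators is needed.
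\end{abstract}

\maketitle

\section{Introduction}

Every analytic map $\p$ of the unit disk $\D$ into itself defines a bounded operator $C_\p f=f\circ\p$ on the Hardy space $H^2$. This operator is \emph{essentially normal} when $C_\p^*C_\p-C_\p C_\p^*$ is compact, and \emph{non-trivially} so when, in addition, $C_\p$ is neither normal nor compact. Following work of Zorboska \cite{Z}, Bourdon--Levi--Narayan--Shapiro \cite{BLNS} found the first non-trivial examples, and showed that among linear fractional symbols only the parabolic non-automorphisms produce them. G\"ul \cite{G} obtained further examples with quasi-parabolic symbols. Katz \cite[Theorem~6.7]{K} settled the question for the class $\Sc$ of Kriete--Moorhouse \cite{KM}, which allows contact of any even order with $\T$. Her theorem says that for $\p\in\Sc$, non-trivial essential normality holds exactly when $\p$ has a finite angular derivative at a single point, that point is fixed, and the derivative there is $1$.

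To our knowledge, hers is the only proof in the literature. It uses boundary Carath\'eodory--Fej\'er interpolation and the description of compact linear combinations in \cite[Theorem~5.13]{KM} to replace $C_\p$ by a sum of operators with rational symbols. It then localizes a multiple-valued formula for the adjoints of these operators, and compares higher derivatives of composite maps by Fa\`a di Bruno's formula.

In this paper we prove the full theorem (Theorem~\ref{main} below) without any of these steps. For sufficiency, we let $C_\p$ act on harmonic functions, so that it becomes an integral operator $T$ on $L^2$ with a \emph{positive} kernel. Two positive kernels whose ratio is close to $1$ define operators that are close in norm. This shows that, for a unitary change of variable $U$, both $U^*T$ and $TU^*$ are approximated modulo compact operators by one explicit kernel. That kernel is symmetric up to a square integrable error, and essential normality follows. For necessity, we compare the norms of $C_\p k_w$ and $C_\p^*k_w$ for normalized reproducing kernels $k_w$. The outside results we use are classical: basic facts about Poisson integrals, Schur's test, and the Julia--Carath\'eodory and Denjoy--Wolff theorems.

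Several ingredients are borrowed. The operator $T$, and its study by Schur's test, are due to Sarason \cite{Sa}. Lemma~\ref{local} is a special case of \cite[Theorem~3.1]{KM}, for which we include a short proof in Sarason's manner. The radial limit of $\|C_\p k_w\|$ is known from Cima--Matheson \cite{CiMa} and J.~E.~Shapiro \cite{Sh}. The use of reproducing kernels along tangential curves to detect boundary data goes back to MacCluer \cite{M} and \cite[Section~5]{KM}. The last step in the proof of necessity, which multiplies a relation around a cycle and then applies the Denjoy--Wolff theorem to an iterate, is Katz's. What we add is the kernel comparison of Lemma~\ref{model} and Proposition~\ref{suff}, and the direct derivation of her cycle relation from Lemma~\ref{norms}.

Section~2 extracts two asymptotic formulas from the definition of $\Sc$. Sections~3 and~4 treat the operator $T$ and the reproducing kernels, and Section~5 contains the proof of the theorem.

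\section{Preliminaries}

We write $m$ for normalized arc length on $\T$, $L^2$ for $L^2(m)$, and
\[ P(z,\alpha)=\frac{1-|z|^2}{|\alpha-z|^2} \qquad (z\in\D,\ \alpha\in\T) \]
for the Poisson kernel. A bounded function also stands for the operator of multiplication by it, and $\chi_V$ is the indicator function of a set $V$. For operators, $X\equiv Y$ means that $X-Y$ is compact, and $\|X\|_e$ is the distance from $X$ to the compact operators. For positive quantities, $X\sim Y$ means that $X/Y\to1$ as all the indicated variables tend to $0$ jointly. Statements about boundary values of $\p$ are understood to hold outside a fixed null set.

\subsection{Clark Measures and the Class $\Sc$}\label{class}

Let $\p$ be an analytic self-map of $\D$, and let $F(\p)$ be the set of points of $\T$ at which it has a finite angular derivative. By the Julia--Carath\'eodory theorem \cite[Section~2.3]{CM}, each $\zeta\in F(\p)$ satisfies $|\p(\zeta)|=1$ and
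\begin{equation}\label{JC}
\zeta\,\ol{\p(\zeta)}\,\p'(\zeta)=|\p'(\zeta)|>0 .
\end{equation}

For $\alpha\in\T$, the Clark measure $\mu_\alpha$ is the positive measure on $\T$ determined by
\[ P(\p(z),\alpha)=\int_{\T}P(z,\xi)\,d\mu_\alpha(\xi) \qquad (z\in\D). \]
We recall its basic properties; see \cite[Chapter~9]{CMR}. The total mass $P(\p(0),\alpha)$ is bounded in $\alpha$. The integral $\int g\,d\mu_\alpha$ depends continuously on $\alpha$ for every $g\in C(\T)$, because it does so for the functions $g=P(z,\cdot)$, whose span is dense. If $|\p|<1$ a.e.\ on $\T$, Fatou's theorem identifies the absolutely continuous part of $\mu_\alpha$ as $P(\p,\alpha)\,dm$. The atoms of $\mu_\alpha$ are the points $\zeta\in F(\p)$ with $\p(\zeta)=\alpha$.

Let $E(\p)$ be the smallest closed set carrying the singular parts of all the $\mu_\alpha$. When this set is finite it consists of atoms, and so equals $F(\p)$.

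\begin{definition}[\cite{KM,K}]\label{defS}
An analytic self-map $\p$ of $\D$ belongs to $\Sc$ if
\begin{enumerate}
\item $|\p|<1$ a.e.\ on $\T$;
\item $E(\p)$ is finite, and hence equal to $F(\p)$;
\item for every $\zeta\in F(\p)$ there are an even integer $n\ge2$, the \emph{order of contact} at $\zeta$, and a polynomial $Q$ such that
\[ \p(z)=Q(z)+o(|z-\zeta|^n) \quad\text{as $z\to\zeta$ unrestrictedly in $\D$,} \]
and such that $(1-|\p(\xi)|^2)/|\p(\zeta)-\p(\xi)|^n$ lies between two positive constants for almost every $\xi\in\T$ near $\zeta$.
\end{enumerate}
\end{definition}

\subsection{Behavior at a Point of Contact}

The next lemma restates the local description in \cite[Section~2.2]{K} in the form we need.

\begin{lem}\label{contact}
Let $\p\in\Sc$ have order of contact $n$ at $\zeta\in F(\p)$, and put $\lambda=\p(\zeta)$ and $a=|\p'(\zeta)|$. There are a constant $c>0$ and a real polynomial $p$, with $p(0)=0$ and $p'(0)=a$, such that
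\begin{align}
1-|\p(\zeta e^{iz})|^2&\sim 2(ay+cx^n), \label{height}\\
\bigl|1-\ol{\lambda e^{iz}}\,\p(\zeta e^{it})\bigr|^2&\sim (p(t)-x)^2+(ct^n+y)^2 \label{dist}
\end{align}
as $t\in\R$ and $z=x+iy$, $y\ge0$, tend to $0$.
\end{lem}

\begin{proof}
For small $z$ in the upper half-plane, use the principal logarithm to write $\p(\zeta e^{iz})=\lambda e^{if(z)}$. The expansion of $\p$ gives
\[ f(z)=b_1z+\dots+b_nz^n+o(|z|^n), \]
with $b_1=a$ by \eqref{JC}. Since the approach is unrestricted, the boundary values of $f$ have the same expansion. For real $t$ we have $1-|\p(\zeta e^{it})|^2\sim2\im f(t)$ and $|\lambda-\p(\zeta e^{it})|\sim a|t|$. Hence $\im f(t)/t^n$ lies between two positive constants near $0$, which forces $b_1,\dots,b_{n-1}$ to be real and $c=\im b_n$ to be positive. Thus
\[ f(z)=p(z)+icz^n+o(|z|^n) \]
for a real polynomial $p$ as in the statement.

The polynomial $p(z)+icz^n$ has imaginary part $cx^n$ at $z=x$ and derivative $a$ at $0$, so its imaginary part at $x+iy$ is $cx^n+(a+o(1))y$. Since $|z|^n=O(x^n+y)$, we get $\im f(z)\sim ay+cx^n$, which gives \eqref{height}.

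The left side of \eqref{dist} is $|1-e^{i(f(t)-\ol z)}|^2\sim|f(t)-\ol z|^2$. Now $f(t)-\ol z$ differs by $o(t^n)$ from $(p(t)-x)+i(ct^n+y)$, a number of modulus at least $ct^n$. This proves \eqref{dist}.
\end{proof}

We write $a_\zeta$, $c_\zeta$, $n_\zeta$ when the point has to be specified.

\subsection{The Denjoy--Wolff Point}\label{DW}

An analytic self-map $\psi$ of $\D$ other than the identity has exactly one point $\omega\in\ol\D$ with $\psi(\omega)=\omega$ and $|\psi'(\omega)|\le1$. Here values and derivatives on $\T$ are taken in the angular sense; see \cite[Section~2.3]{CM}. By the Schwarz lemma, any fixed point in $\D$ is such a point.

\section{Composition Operators as Integral Operators}

We use three elementary facts about integral operators on $L^2$, and denote an operator and its kernel by the same letter.
\begin{itemize}
\item A square integrable kernel defines a compact operator.
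\item (Schur's test.) If $B\ge0$ is a kernel whose integrals in the first and in the second variable are at most $M_1$ and $M_2$ respectively, then $\|B\|^2\le M_1M_2$.
\item (Domination.) If $B\ge0$ is the kernel of a bounded operator and $L$ is a kernel with $|L|\le\epsilon B$ a.e., then $\|L\|\le\epsilon\|B\|$, because $|Lg|\le\epsilon B|g|$.
\end{itemize}

\subsection{Extension to $L^2$}\label{extension}

For $\p\in\Sc$, define
\[ (Tg)(\xi)=\int_{\T}P(\p(\xi),\alpha)\,g(\alpha)\,dm(\alpha). \]
The kernel has integral $1$ in $\alpha$, and integral at most $\mu_\alpha(\T)$ in $\xi$, so $T$ is bounded on $L^2$ by Schur's test. For $k\ge0$ we have $Tz^k=\p^k$ and $T\ol z^k=\ol\p^k$. Therefore $T=C_\p$ on $H^2$, and $T$ maps $(H^2)^\perp$ into the sum of $(H^2)^\perp$ and the constants. So, up to an operator of rank at most one, $T$ is the direct sum of $C_\p$ and an operator on $(H^2)^\perp$. In particular, \emph{if $T$ is essentially normal, then so is $C_\p$.}

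\begin{lem}\label{local}
Let $\p\in\Sc$, and let $V\subset\T$ be an open set containing $F(\p)$. Then $(1-\chi_V)T$ is compact. In particular, $C_\p$ is compact if $F(\p)$ is empty.
\end{lem}

\begin{proof}
Choose a continuous $g\colon\T\to[0,1]$ that is $0$ on $F(\p)$ and $1$ off $V$. It is enough to show that $gT$ is compact. The singular part of each $\mu_\alpha$ is carried by $F(\p)$, so for $0<r<1$,
\[ h_r(\alpha):=\int_{|\p|>r}g\,P(\p,\alpha)\,dm=\int g\,d\mu_\alpha-\int_{|\p|\le r}g\,P(\p,\alpha)\,dm. \]
The first expression decreases to $0$ as $r\uparrow1$, and the second is continuous in $\alpha$. By Dini's theorem, $h_r\to0$ uniformly. Schur's test now gives
\[ \|\chi_{\{|\p|>r\}}\,gT\|^2\le\max h_r\to0. \]
The remaining part $\chi_{\{|\p|\le r\}}\,gT$ has a bounded kernel, and so is compact.
\end{proof}

\subsection{A Model Kernel}

The kernel in the next lemma is, up to a constant factor, the Poisson kernel of the upper half-plane evaluated on the curve $t+ict^n$.

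\begin{lem}\label{model}
Let $c>0$, let $n\ge2$ be even, and put
\[ A(t,x)=\frac{2ct^n}{(t-x)^2+(ct^n)^2}. \]
Then $A(t,x)-A(x,t)$ is square integrable on $[-\pi,\pi]^2$.
\end{lem}

\begin{proof}
By symmetry we need only consider $|x|<|t|$. There $|t^n-x^n|\le n|t|^{n-1}|t-x|$, and so
\[ |A(t,x)-A(x,t)|=2\left|\im\left(\frac1{t-x-ict^n}-\frac1{t-x-icx^n}\right)\right|
\le\frac{2cn|t|^{n-1}}{|t-x-ict^n|}. \]
The square of the right side has integral $4\pi cn^2t^{n-2}$ over $x\in\R$, and this is bounded for $|t|\le\pi$.
\end{proof}

\section{Norm Formulas for Reproducing Kernels}

For $w\in\D$, let $k_w(z)=\sqrt{1-|w|^2}/(1-\ol wz)$. These are unit vectors in $H^2$ that tend weakly to $0$ as $|w|\to1$. The reproducing property gives
\[ \|C_\p^*k_w\|^2=\frac{1-|w|^2}{1-|\p(w)|^2}. \]

\begin{lem}\label{norms}
Let $\p\in\Sc$ and $\lambda\in F(\p)$, and put $w=\lambda e^{i(x+iy)}$ with $y>0$. As $x,y\to0$,
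\begin{align}
\|C_\p^*k_w\|^2&=\frac1{a_\lambda+c_\lambda\,x^{n_\lambda}/y}+o(1), \label{adjnorm}\\
\|C_\p k_w\|^2&=\sum_{\substack{\zeta\in F(\p)\\ \p(\zeta)=\lambda}}
\frac1{a_\zeta+c_\zeta\,a_\zeta^{1-n_\zeta}\,x^{n_\zeta}/y}+o(1). \label{dirnorm}
\end{align}
\end{lem}

\begin{proof}
Since $1-|w|^2\sim2y$, formula \eqref{adjnorm} follows from \eqref{height} at the point $\lambda$.

To prove \eqref{dirnorm}, fix $\epsilon>0$ and surround the points of $F(\p)$ by short disjoint open arcs. However short they are, Lemma~\ref{local} and the weak convergence of $k_w$ show that the rest of the circle contributes $o(1)$ to
\[ \|C_\p k_w\|^2=\int_{\T}|k_w\circ\p|^2\,dm. \]
If $\p(\zeta)\ne\lambda$, then $\p$ stays away from $\lambda$ on a short arc about $\zeta$, so that arc also contributes $o(1)$.

Suppose that $\p(\zeta)=\lambda$, and take $a,c,n,p$ from Lemma~\ref{contact} at $\zeta$. We parametrize the points $\zeta e^{it}$ of the arc by $s=p(t)\in(-\delta,\delta)$. Then $ds/dt\sim a$ and $ct^n\sim bs^n$, where $b=c/a^n$. By \eqref{dist},
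\[ |k_w(\p(\zeta e^{it}))|^2\sim\frac{2y}{(s-x)^2+(y+bs^n)^2} \qquad (s,x,y\to0). \]
Hence, if $\delta$ was chosen small enough and $w$ is close to $\lambda$, the contribution of this arc is within a factor $1\pm\epsilon$ of
\begin{equation}\label{arc}
\frac1{\pi a}\int_{-\delta}^{\delta}\frac{y\,ds}{(s-x)^2+(y+bs^n)^2}
=\frac1{\pi a}\int_{|x+yu|<\delta}\frac{du}{u^2+\bigl(1+b(x+yu)^n/y\bigr)^2}.
\end{equation}
For fixed $u$ we have $(x+yu)^n/y-x^n/y\to0$, because $n\ge2$. So the difference between the last integrand, extended by zero, and $1/\bigl(u^2+(1+bx^n/y)^2\bigr)$ tends to $0$ pointwise. Both functions are bounded by $1/(u^2+1)$. By dominated convergence, \eqref{arc} equals
\[ \frac1{\pi a}\int_\R\frac{du}{u^2+(1+bx^n/y)^2}+o(1)=\frac1{a+ca^{1-n}x^n/y}+o(1). \]
The main term is at most $1/a$, and $\epsilon$ was arbitrary, so \eqref{dirnorm} follows.
\end{proof}

\section{Essential Normality}

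We first treat a single parabolic point of contact, and then show that no other configuration gives a non-compact essentially normal operator.

\subsection{One Parabolic Point of Contact}

\begin{prop}\label{suff}
Let $\p\in\Sc$ satisfy $F(\p)=\{\zeta\}$, $\p(\zeta)=\zeta$ and $\p'(\zeta)=1$. Then $U^*T\equiv UT^*$ for some unitary operator $U$ on $L^2$. Consequently $C_\p$ is essentially normal.
\end{prop}

\begin{proof}
Identify $\T$ with $[-\pi,\pi]$ through $t\mapsto\zeta e^{it}$, so that $dm=dt/2\pi$. By Lemma~\ref{contact} with $y=0$, the kernel of $T$ satisfies
\begin{equation}\label{kernel}
T(t,x)=P(\p(\zeta e^{it}),\zeta e^{ix})\sim\frac{2ct^n}{(p(t)-x)^2+(ct^n)^2} \qquad (t,x\to0),
\end{equation}
where $p(0)=0$ and $p'(0)=1$. Alter $p$ outside a neighborhood of $0$ so that it becomes an increasing $C^1$ diffeomorphism of $[-\pi,\pi]$, and let $q$ be its inverse. The operator $Ug=\sqrt{p'}\,(g\circ p)$ is unitary, and the kernels of $U^*T$ and $TU^*$ are
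\[ \sqrt{q'(t)}\;T(q(t),x) \qquad\text{and}\qquad T(t,p(x))\sqrt{p'(x)}. \]
Because $p'(0)=1$, the square roots tend to $1$, while $q(t)^n\sim t^n$ and $(p(t)-p(x))^2\sim(t-x)^2$. So if $B$ is either $U^*T$ or $TU^*$, then \eqref{kernel} gives
\begin{equation}\label{same}
B(t,x)\sim A(t,x) \qquad (t,x\to0),
\end{equation}
where $A$ is the kernel of Lemma~\ref{model}.

Next we check that only the part of the kernel near $(0,0)$ matters. Let $I$ and $J$ be open intervals about $0$. Since $\p(\zeta e^{it})\to\zeta$ as $t\to0$, there is an open interval $V\subset I$ about $0$ such that $T(t,x)$ is bounded for $t\in V$ and $x\notin J$. In the decomposition
\[ T-\chi_IT\chi_J=\chi_VT(1-\chi_J)+(1-\chi_V)(T-\chi_IT\chi_J), \]
the first term has a bounded kernel and the second is compact by Lemma~\ref{local}. Thus $T\equiv\chi_IT\chi_J$. Since $\chi_IU^*=U^*\chi_{q(I)}$ and $U^*\chi_I=\chi_{p(I)}U^*$, it follows that
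\begin{equation}\label{cut}
B\equiv\chi_IB\chi_I
\end{equation}
for both choices of $B$ and every such $I$.

Now let $\epsilon>0$. By \eqref{same} we can choose $I$ so that $|A-B|\le\epsilon B$ a.e.\ on $I\times I$ for both choices of $B$. Let $A_I$ be the kernel equal to $A$ on $I\times I$ and to $0$ elsewhere. By domination, $A_I$ defines a bounded operator and $\|\chi_IB\chi_I-A_I\|\le\epsilon\|B\|=\epsilon\|T\|$. With \eqref{cut}, this yields
\[ \|U^*T-A_I\|_e\le\epsilon\|T\|, \qquad \|UT^*-A_I^*\|_e=\|TU^*-A_I\|_e\le\epsilon\|T\|. \]
But $A_I\equiv A_I^*$ by Lemma~\ref{model}, so $\|U^*T-UT^*\|_e\le2\epsilon\|T\|$. As $\epsilon$ is arbitrary, $U^*T\equiv UT^*$. Therefore
\[ T^*T=(U^*T)^*(U^*T)\equiv(UT^*)^*(UT^*)=TT^*, \]
and $C_\p$ is essentially normal by Section~\ref{extension}.
\end{proof}

\subsection{The General Case}

Since $k_w\to0$ weakly, an essentially normal $C_\p$ satisfies
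\begin{equation}\label{test}
\|C_\p k_w\|^2-\|C_\p^*k_w\|^2=\bigl\langle(C_\p^*C_\p-C_\p C_\p^*)k_w,k_w\bigr\rangle\to0 \qquad (|w|\to1).
\end{equation}
This is the only consequence of essential normality that we use. Relation \eqref{cycle} below is the counterpart of \cite[Proposition~6.6]{K}.

\begin{prop}\label{nec}
Let $\p\in\Sc$ satisfy \eqref{test}, and suppose that $F(\p)$ is not empty. Then $F(\p)$ consists of one point $\zeta$, with $\p(\zeta)=\zeta$ and $\p'(\zeta)=1$.
\end{prop}

\begin{proof}
Let $\lambda\in F(\p)$. Taking $x=0$ in Lemma~\ref{norms} gives
\[ \frac1{a_\lambda}=\sum_{\substack{\zeta\in F(\p)\\ \p(\zeta)=\lambda}}\frac1{a_\zeta}. \]
The sum cannot be empty, so $F(\p)\subset\p(F(\p))$. As $F(\p)$ is finite, $\p$ permutes it. The sum therefore has a single term, and $a_\lambda=a_\zeta$ for the unique $\zeta\in F(\p)$ with $\p(\zeta)=\lambda$.

Taking $y=x^{n_\zeta}$ in Lemma~\ref{norms}, we now find that
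\[ c_\lambda\,x^{n_\lambda-n_\zeta}\to c_\zeta\,a_\zeta^{1-n_\zeta} \qquad (x\to0). \]
The limit is finite and positive, so the two orders of contact agree. Altogether,
\begin{equation}\label{cycle}
a_{\p(\zeta)}=a_\zeta,\qquad n_{\p(\zeta)}=n_\zeta,\qquad c_{\p(\zeta)}=a_\zeta^{1-n_\zeta}\,c_\zeta \qquad (\zeta\in F(\p)).
\end{equation}

Let $N$ be the order of the permutation. Applying \eqref{cycle} $N$ times gives $c_\zeta=a_\zeta^{N(1-n_\zeta)}c_\zeta$, so $a_\zeta=1$ for every $\zeta\in F(\p)$. By the chain rule and \eqref{JC}, the $N$th iterate of $\p$ fixes every point of $F(\p)$ with angular derivative $1$. This iterate is not the identity, because Definition~\ref{defS}(i) prevents $\p$ from being an automorphism. By Section~\ref{DW}, $F(\p)$ has only one point $\zeta$. Hence $\p(\zeta)=\zeta$, and $\p'(\zeta)=a_\zeta=1$ by \eqref{JC}.
\end{proof}

\begin{thm}[Katz]\label{main}
For $\p\in\Sc$, the following are equivalent.
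\begin{enumerate}
\item $C_\p$ is non-trivially essentially normal on $H^2$.
\item There is a point $\zeta\in\T$ with $F(\p)=\{\zeta\}$, $\p(\zeta)=\zeta$ and $\p'(\zeta)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Since $C_\p$ is not compact, $F(\p)$ is not empty by Lemma~\ref{local}. Proposition~\ref{nec} then gives (ii).

Assume (ii). Proposition~\ref{suff} shows that $C_\p$ is essentially normal. It is not compact, because $\|C_\p^*k_{r\zeta}\|\to1$ as $r\uparrow1$ by \eqref{adjnorm}. If it were normal, then $C_\p1=1$ would imply $C_\p^*1=1$. Since $C_\p^*1=1/(1-\ol{\p(0)}z)$, this would mean that $\p(0)=0$. Both $0$ and $\zeta$ would then be fixed points with derivative of modulus at most $1$, contrary to Section~\ref{DW}.
\end{proof}

The proof also shows that in the class $\Sc$, essential normality can be checked on reproducing kernels alone.

\begin{cor}
For $\p\in\Sc$, the operator $C_\p$ is essentially normal if and only if $\|C_\p k_w\|^2-\|C_\p^*k_w\|^2\to0$ as $|w|\to1$.
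\end{cor}

\begin{proof}
Necessity is \eqref{test}. For sufficiency, use Lemma~\ref{local} if $F(\p)$ is empty, and Propositions~\ref{nec} and~\ref{suff} otherwise.
\end{proof}

\end{document}
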